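\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{Flag spheres without large stable sets,\\ from axis parallel boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Every flag $2$-sphere with $n$ vertices has a stable set of size at least $n/4$. Chudnovsky and Nevo (Stable sets in flag spheres, European J. Combin. 110, 2023) asked for the corresponding bound in higher dimensions. For flag $3$-spheres they proved a lower bound of order $\sqrt n$ and a linear upper bound, and they conjectured that the latter is tight. We show that the answer is $n^{1/2+o(1)}$, for flag $3$-spheres and for flag $4$-spheres. The spheres are built from the empty axis parallel boxes of a point set on a torus. We also show that the exponent tends to zero as the dimension grows.
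\end{abstract}

\section{Introduction}

A simplicial complex is \emph{flag} if every clique of its graph is a face. Chudnovsky and Nevo~\cite{CN} studied $\alpha(d,n)$, the smallest stability number of the graph of a flag $(d-1)$-sphere with $n$ vertices. They conjectured that $\alpha(d,n)=\lceil (n+d-3)/(2d-2)\rceil$. Their upper bound is linear in $n$, while their lower bound is a power of $n$, of order $\sqrt n$ when $d=4$. Newman~\cite{New} placed triangle-free Ramsey graphs inside flag $3$-spheres, and obtained chromatic number $n^{1/4-o(1)}$. This does not bound $\alpha(4,n)$, as the Ramsey graph need only cover a small part of the vertices. Recent work~\cite{DL,Shah} deals with the opposite problem, that of the largest stability number.

The main result of this paper is that for fixed $d\ge4$ and large $n$,
$$c_d\,n^{1/\lfloor d/2\rfloor}\ \le\ \alpha(d,n)\ \le\ \sqrt n\,(\log n)^{C},$$
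where $c_d>0$ and $C$ is an absolute constant. So $\alpha(4,n)$ and $\alpha(5,n)$ are both $n^{1/2+o(1)}$, and so is the largest chromatic number of a flag $3$-sphere. For $d\ge6$ we do not determine the exponent, but we prove that it tends to $0$ as $d$ grows.

Our construction shares a feature with the work of Francis and Gon\c{c}alves~\cite{FG} on tilings with boxes. A complex defined by axis parallel boxes is controlled by the orders of the coordinates, which belong to a Dushnik-Miller realizer, and it is flag by the Helly property. Tilings themselves have stable sets of linear size: give a random sign to each hyperplane, and keep the boxes whose lower sides are positive and whose upper sides are negative. Here we take the coordinate orders of a planar point set as a realizer, and the boxes become faces instead of vertices.

The resulting complex is a Scarf complex~\cite{Scarf}. Chen, Pach, Szegedy and Tardos~\cite{CPST} proved that for random points in a square its stable sets are sublinear, by a logarithmic factor. Gu\'eritaud~\cite{Gue} showed that on a flat surface it is a layered triangulation, namely Agol's veering triangulation~\cite{Agol}. We work on a torus, where thin boxes wrap around many times. As in~\cite{New} we plant a Ramsey graph, but here it covers all but $n^{1/2+o(1)}$ vertices.

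Section~\ref{sec:boxes} describes the complex of empty boxes, and Section~\ref{sec:sub} shows how to change the point set while keeping it flag. The points are chosen in Section~\ref{sec:points}. The main results are proved in Section~\ref{sec:main}, and the last section lists open problems.

\section{Empty boxes}\label{sec:boxes}

The plane has coordinates $(x,y)$, and distances are taken in the maximum norm. A \emph{box} is a product of two closed intervals. It is \emph{wide} if its width is at least its height, and \emph{tall} if its height is at least its width. The smallest box containing a finite set $F$ is denoted $B(F)$.

A set $Q\subset\RR^2$ is \emph{generic} if it is locally finite and no two of its points share a coordinate. A box is \emph{empty} if its interior avoids $Q$. Let $X(Q)$ be the complex of the finite sets $F\subseteq Q$ such that $B(F)$ is empty. This is the largest complex on $Q$ for which the orders given by $x,-x,y,-y$ form a realizer, that is, in which each vertex dominates each face in one of these orders. Its faces have at most four points.

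Let $\lambda=(3+\sqrt5)/2$. A \emph{$t$-square} is a box whose width is $\lambda^{-2t}$ times its height, and we think of $t$ as a time. For a face $F$, let $I(F)$ be the set of times $t$ such that $F$ lies in an empty $t$-square. If $|F|\ge2$, let $t(F)$ be the time $t$ at which $B(F)$ is a $t$-square. For an interval $J$, let $X_J(Q)$ consist of the faces $F$ such that $I(F)$ meets $J$. We write $X_t(Q)$ when $J=\{t\}$.

\begin{lemma}\label{lem:flag}
Let $Q$ be generic. For each face $F$ with $|F|\ge2$, the set $I(F)$ is a closed interval containing $t(F)$. For each interval $J$, the complex $X_J(Q)$ is flag.
\end{lemma}
\begin{proof}
Let $t\le t(F)$. An empty $t$-square containing $F$ can be shrunk to one with the vertical range of $B(F)$. So $t\in I(F)$ if and only if $B(F)$ extends horizontally to an empty $t$-square. This is a closed condition, monotone in $t$. It is the same condition as for the edge formed by the lowest and highest points of $F$. The case $t\ge t(F)$ is symmetric. This proves the first statement, and shows that $I(F)$ is the intersection of the intervals $I(e)$ over the edges $e$ of $F$.

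Now let $F$ be a clique of $X_J(Q)$. If $q\in Q$ is interior to $B(F)$, then $F$ has points in two opposite open quadrants at $q$, and these points are not adjacent. Hence $F\in X(Q)$. The intervals $I(e)$ all contain $t(F)$ and all meet $J$. By the Helly property, $I(F)$ meets $J$.\qed
\end{proof}

The next lemma is Proposition~2.1 and Remark~2.2 of~\cite{Gue}, for a torus. It is stated there for the flat structure of a pseudo-Anosov map, but the proof only needs that no two marked points lie on a horizontal or vertical line.

\begin{lemma}[Gu\'eritaud~\cite{Gue}]\label{lem:flip}
Let $Q$ be nonempty, generic and invariant under a lattice. Outside a discrete set of times, $X_t(Q)$ is a straight-line triangulation of the plane, locally constant in $t$. The exceptional times are those where $X_t(Q)$ has faces with four points. Their convex hulls are interior disjoint quadrilaterals, and in each of them the diagonal from left to right is then replaced by the diagonal from bottom to top.
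\end{lemma}

\section{Subdivisions}\label{sec:sub}

We use two standard ways of subdividing a complex. The first one is a partial barycentric subdivision.

\begin{lemma}\label{lem:cone}
Let a flag simplicial complex $L$ be a subcomplex of a finite regular cell complex $\mathcal C$. Suppose that each closed cell contains every face of $L$ whose vertices it contains. Then $\mathcal C$ has a flag subdivision that contains $L$ and has one more vertex for each cell outside $L$.
\end{lemma}
\begin{proof}
By increasing dimension, replace each cell outside $L$ with the cone over its boundary. A face then consists of a face $F$ of $L$, possibly empty, and of the apices of a chain of cells containing $F$. These conditions can be checked on pairs of vertices.\qed
\end{proof}

For the second one, consider a complex $Y$ and disjoint triples $(a,c,a')$ such that $c$ is not a vertex of $Y$. We call $c$ a \emph{child} and $a,a'$ its \emph{parents}. For a set $F$, let $\widehat F$ be obtained by replacing each child with its two parents. Let $Y^*$ consist of the sets $F$ that contain no pair of parents $\{a,a'\}$ and satisfy $\widehat F\in Y$. Thus $Y^*$ is obtained by subdividing with $c$ each edge $aa'$ that belongs to $Y$. If $F$ is a clique of $Y^*$ then $\widehat F$ is a clique of $Y$, so $Y^*$ is flag whenever $Y$ is.

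We now show that a subdivision vertex can be turned into an ordinary point of the set. Let $Q'$ be a generic set, partitioned into \emph{clusters}, with the set and the partition invariant under a lattice. Each cluster is a single point, or a triple $(a,c,a')$ of diameter at most $\eps$ that increases in both coordinates. Let $Q$ be $Q'$ without the children. Let $10\eps\le\sigma\le r$ and $\rho\sigma\ge40r^2$. We assume that the squares that are empty for $Q$ have side at most $r$, and that the following holds.
\begin{itemize}
\item[(G)] If $F\subset Q'$ has diameter at most $\rho$ and is not contained in a cluster, then its diameter exceeds $\sigma$. Moreover, the width of $B(F)$, its height, and the absolute value of their difference all exceed $10\eps$.
\end{itemize}
By (G), neither $X_0(Q)$ nor $X_0(Q')$ has a face with four points, so both triangulate the plane. Put $Y^-=X_{(-\infty,0]}(Q)^*$ and $Y^+=X_{[0,\infty)}(Q')$. A pair $e$ is \emph{light} if $B(e)$ has area at most $4r^2$.

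\begin{lemma}\label{lem:birth}
Under these assumptions:
\begin{itemize}
\item[(i)] $X_0(Q)^*=X_0(Q')$;
\item[(ii)] every light edge of $Y^-\cap Y^+$ belongs to $X_0(Q')$;
\item[(iii)] if all the pairs in a set $F$ are light edges of $Y^-\cup Y^+$, then they all belong to $Y^-$ or they all belong to $Y^+$.
\end{itemize}
\end{lemma}
\begin{proof}
Both complexes in (i) are connected surfaces without boundary. So it suffices to show that each triangle $G$ of $X_0(Q)^*$ belongs to $X_0(Q')$. The triangle $\widehat G$ lies in a square $S$ that is empty for $Q$. By (G), $B(\widehat G)$ is not a square, so exactly one side of $S$ avoids $\widehat G$. By exchanging or negating both coordinates, we may assume that it is the right side. No point $q\in Q'$ is within distance $2\eps$ of this side, since $\widehat G\cup\{q\}$ would violate (G).

Extend $B(G)$ to the right into a square $S'$. Its right side is within $2\eps$ of that of $S$. Suppose that $q\in Q'$ is interior to $S'$. Then $q$ is interior to $S$, so it is a child, and its parents $a,a'$ are not interior to $S$. This forces $a'$ to be on or above the top line of $S$, and then $a$ to be on or to the left of its left line. By (G), the points of $\widehat G$ on the left and top sides are in the cluster of $q$. Hence $\widehat G=\{a,a',p\}$ for some $p$, and $G$ is $\{a,q,p\}$ or $\{q,a',p\}$. Then $q$ is the highest or the leftmost point of $G$, so it is not interior to $S'$. This contradiction proves (i).

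By (G), each pair of parents is an edge of $X_0(Q)$. So in each triple the edges $ac$ and $ca'$ belong to $X_0(Q')$, while $aa'$ belongs to neither $Y^-$ nor $Y^+$. The following claim implies (ii).

\begin{claim}
A light edge $e$ belongs to $X_0(Q')$ if $e\in Y^+$ and $B(e)$ is wide, or if $e\in Y^-$ and $B(e)$ is tall.
\end{claim}
In the first case $I(e)$ contains times of both signs, and thus contains $0$. In the second case we may assume that $e$ is not in a cluster. If $B(\widehat e)$ were wide, the width and height of $B(e)$ would differ by at most $2\eps$. As $e$ is light, this would violate (G). So $B(\widehat e)$ is tall. As in the first case $\widehat e\in X_0(Q)$, and (i) proves the claim.

For (iii), \textbf{suppose first that $F$ has diameter more than $\rho/2$}, and say that its width exceeds $\rho/2$. Each point of $F$ is at horizontal distance more than $\rho/4$ from the leftmost or from the rightmost point. As all pairs are light, $B(F)$ has height at most $40r^2/\rho\le\sigma$. So every pair that is not in a cluster has a wide box. By the claim and (i), all pairs belong to $Y^-$. If the height exceeds $\rho/2$, they similarly belong to $Y^+$.

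\textbf{Suppose now that $F$ has diameter at most $\rho/2$.} We may assume that it is not contained in a cluster.

\begin{claim}
A pair $e=\{u,v\}\subseteq F$ belongs to $X(Q')$ if and only if it belongs to $X(Q)^*$.
\end{claim}
This is known inside a cluster. Otherwise, let $u$ be to the left of $v$. By (G), any third cluster lies in the interior of both $B(e)$ and $B(\widehat e)$, or avoids both. If $u$ is above $v$, the clusters of $u$ and $v$ put no point of $Q'$ in the interior of $B(e)$, and no point of $Q$ in the interior of $B(\widehat e)$. If $u$ is below $v$, each of these two statements holds exactly when $u$ is last in its cluster and $v$ is first in its cluster. The claim follows.

By Lemma~\ref{lem:flag} we get $F\in X(Q')$ and $\widehat F\in X(Q)$. By (G), the boxes $B(F)$ and $B(\widehat F)$ are both tall or both wide. In the first case $F\in Y^+$, and in the second case $F\in Y^-$.\qed
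\end{proof}

\section{Points on the torus}\label{sec:points}

Let $\TT=\RR^2/\ZZ^2$ and $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. From now on $(x,y)$ are the coordinates in an orthonormal eigenbasis of $A$, with $A(x,y)=(\lambda x,y/\lambda)$. Thus $A^t$ maps $t$-squares to squares. A nonzero vector $(i,j)$ of $\ZZ^2$ satisfies $|xy|=|j^2+ij-i^2|/\sqrt5\ge1/\sqrt5$. Hence a box of area $s$ contains $O(1+s)$ lattice points.

Let $n$ be large. Put $\ell=2\lceil10\ln n\rceil$ and $w=\lceil\sqrt\ell\,\rceil$, and let $T$ be the least multiple of $\ell$ exceeding $\sqrt n\,\ell^{-200}$. In this section, times are integers in $[0,T]$. We shall place $n$ \emph{particles} on $\TT$. Only a few of them will be used near the times $0$ and $T$, so that few vertices are needed to close the sphere.

The particles are divided into $\ell$ \emph{families}, indexed modulo $\ell$, and into \emph{generations}. Generation $0$ has $\lceil\sqrt n\rceil$ particles in each family and is \emph{alive} during $[0,T]$. Generation $k\ge1$ belongs to family $k$, and enlarges it by a quarter, rounded down. It is alive during $[b_k,b'_k]$, where
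$$b_k=k(2\ell+1)\qquad\text{and}\qquad b'_k=T-k(2\ell-1).$$
These times are called \emph{special}. We stop when there are $n$ particles, truncating the last generation. There are $O(\ell^2)$ generations.

The \emph{checkpoints} of a particle of family $i$ are the times $t\equiv i\pmod\ell$ at which it is alive. A particle is \emph{present} at time $t$ if it has a checkpoint $j$ with $|j-t|<\ell$. Let $n_t$ be the number of particles alive at time $t$. Each family contains at least $n_t/(2\ell)$ of them, and $O(n_t)$ particles are present. Put
$$m_t=\big\lfloor\sqrt{n_t/(6\ell)}\big\rfloor,\quad r_t=10/m_t,\quad \eps_t=\ell^{-30}r_t,\quad\sigma_t=\ell^{-2}r_t,\quad\rho_t=\ell^3r_t .$$
A special time changes $n_t$ by a factor at most $1+1/\ell$, and $n_t=n$ at all but $O(\ell^3)$ times. Therefore $r_t/r_s\le1.1^{1+|t-s|/\ell}$, and
\begin{equation}\label{eq:r}
n_tr_t^2=O(\ell),\qquad r_t^2=O(n^{-1/2}),\qquad \sum_t r_t^2=O(\ell^3n^{-1/2}).
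\end{equation}

For each $t$ we partition the particles with checkpoint $t$ into ordered \emph{groups}. The first member of a group is its \emph{leader}. Two particles in a group of time $t$ form a \emph{planned pair}, with \emph{planned time} $t$.

\begin{lemma}\label{lem:groups}
The groups can be chosen with the following properties.
\begin{itemize}
\item[(a)] At each of the times $b_k$ and $b'_k$, every particle $c$ of generation $k$ is in a triple $(a,c,a')$ with $a,a'$ from earlier generations. All other groups are singletons, or pairs with time in $[T/3,2T/3]$.
\item[(b)] The groups of size two form a graph $H$ on the particles with stability number $O(\sqrt n\,\ell^{222})$.
\item[(c)] Each planned pair lies in only one group, and each triangle of planned pairs is a triple.
\item[(d)] If $v$ is present at time $t$, then $O(n_t\ell^{-200})$ paths of two planned pairs start at $v$.
\end{itemize}
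\end{lemma}
\begin{proof}
We choose the triples one at a time. The parents of $c$ are taken among the older members of its family that are still unused at this time, so that $a,c,a'$ are at pairwise distance at least $3$ in the graph of the pairs planned so far. This graph has degrees $O(\ell^2)$, and at least $\sqrt n/2$ candidates are unused, so the choice is possible.

Colour the resulting graph with $O(\ell^4)$ colours, so that particles at distance at most $2$ get distinct colours. Split each generation $k\ge1$ into monochromatic classes of size at most $n_{b_k}\ell^{-430}$, using $O(\ell^{432})$ classes in all. Kim~\cite{Kim} proved that there are triangle-free graphs with $M$ vertices and stability number $O(\sqrt{M\log M})$. Let $H$ consist of such a graph on each class. In a class of generation $k$ the stability number, and thus every degree, is at most $\sqrt{n_{b_k}}\,\ell^{-210}$. So the edges of $H$ in a family split into at most $2\sqrt n\,\ell^{-210}$ matchings. We assign these matchings to distinct checkpoints of the family in $[T/3,2T/3]$.

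Now (a) and (b) hold, and (c) follows from the two distance conditions. In (d), there are $O(\sqrt n\,\ell^{-208})$ paths that use a pair from a triple. If $v$ has generation $k\ge1$, there are at most $n_{b_k}\ell^{-420}$ other paths, and $n_{b_k}=O(n_t)$.\qed
\end{proof}

Given a point $p_v\in\TT$ for each particle $v$, we call $A^tp_v$ the \emph{position} of $v$ at time $t$. Two particles \emph{meet} at time $t$ if they are present and their positions are within distance $0.9\,r_t$.

\begin{lemma}\label{lem:points}
The points $p_v$ can be chosen with the following properties.
\begin{itemize}
\item[(P1)] Their lifts to $\RR^2$ form a generic set. For integer $t$, no $t$-square has lifts of four distinct particles on its four sides.
\item[(P2)] At time $t$, every open square of side $3/m_t$ contains the position of a leader of time $t$.
\item[(P3)] At time $t$, the positions of each group of time $t$ lift to a sequence of diameter at most $\eps_t$ that increases in both coordinates. If the group is an edge of $H$, no third particle is within distance $\eps_t$ of its leader.
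\item[(P4)] At a special time $t$, the lifted positions of the particles alive satisfy (G) for $\eps_t,\sigma_t,\rho_t$, the nontrivial clusters being the lifted triples of time $t$.
\item[(P5)] Two meeting times of the same pair differ by at most $2w$. If the three pairs of a set of three particles meet at times $t_1,t_2,t_3$, these times differ by at most $3w$.
\end{itemize}
\end{lemma}
\begin{proof}
We shall choose an \emph{anchor} $q(v,j)\in\TT$ for each checkpoint $j$ of each particle $v$. The point $p_v$ is then given by the shadowing construction of Anosov and Bowen~\cite{Bowen}. For consecutive checkpoints $j,j+\ell$ with midpoint $\tau$, let $\delta_\tau$ be the lift of $A^{-\ell/2}q(v,j+\ell)-A^{\ell/2}q(v,j)$ to a fixed bounded fundamental domain. Let $\delta^x_\tau$ and $\delta^y_\tau$ be its projections on the two axes. Put
$$p_v=A^{-j}q(v,j)+\sum_{\tau>j}\lambda^{-\tau}\delta^x_\tau-\sum_{\tau<j}\lambda^{\tau}\delta^y_\tau .$$
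This does not depend on the checkpoint $j$.

Suppose that $v$ is present at time $t$. Let $j$ be its last checkpoint with $j\le t$, or its first checkpoint if there is none. Put
$$p(v,t)=A^{t-j}q(v,j)+\lambda^{t-j-\ell/2}\,\delta^x_{j+\ell/2},$$
where the second term is omitted if $t\le j$ or if $j$ is the last checkpoint of $v$. Then $p(v,t)$ is within $O(n^{-9})$ of $A^tp_v$, and it depends only on the anchors $q(v,i)$ with $|i-t|<\ell$.

Adding $A^i\gamma$ to each anchor $q(v,i)$ adds $\gamma$ to $p_v$ and $A^t\gamma$ to $p(v,t)$. We call this a \emph{shift}. Let $\nu$ be the distribution in which all anchors are independent and uniform. Shifts show that under $\nu$ the points $p_v$ are independent and uniform, and so are the points $p(v,t)$ for a given $t$.

\medskip\noindent\textbf{The random choice.}
At time $t$ there are at least $m_t^2$ groups. Fix $m_t^2$ of their leaders, called \emph{markers}, and assign them by a uniformly random bijection to the cells of the standard $m_t\times m_t$ grid on $\TT$. The anchor of a marker is uniform in its cell, and that of any other leader is uniform in $\TT$. For $i=1,2$, the anchor of the $i$-th member after the leader is the leader's anchor plus a uniform offset in $[i\eps_t/3,\,i\eps_t/3+\eps_t/6]^2$. All these choices are independent.

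Let $\Pr$ be this distribution, and let $\mu$ be the one obtained when there are no markers. For events that depend on at most $12$ groups we have $\Pr\le2\mu$. Since $\Pr$ is absolutely continuous with respect to $\nu$, (P1) holds almost surely. Property (P2) and the first part of (P3) always hold.

A \emph{contact} $(u,v,t)$, for $u,v$ present at time $t$, is the event that $p(u,t)$ and $p(v,t)$ are within distance $r_t$. It is \emph{planned} if $uv$ has planned time $t$, and in that case it always occurs. The \emph{bad events} are the following.
\begin{itemize}
\item[(B1)] Two contacts of one pair occur at times more than $w$ apart. If the pair is planned, we require one of them to be its planned contact.
\item[(B2)] Three contacts forming a triangle occur at times spanning more than $w$. For each planned pair we require its contact to be the planned one.
\item[(B3)] For an edge of $H$ with time $t$ and leader $u$, and a third particle $z$, the points $p(u,t)$ and $p(z,t)$ are within distance $2\eps_t$.
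\item[(B4)] At a special time $t$, take two to four present particles, none of them second or third in a triple of time $t$. Their points $p(\cdot,t)$ lift to a set $F$ of diameter at most $2\rho_t$. Moreover, either this diameter is at most $2\sigma_t$, or one of the three quantities in (G) is at most $20\eps_t$.
\end{itemize}
Suppose that no bad event occurs. Then a planned pair only meets within $w$ of its planned time, and (P5) follows. Property (P3) is clear. To get (P4), replace the at most four extreme points of a set with the first points of their clusters. This changes its width and height by at most $2\eps_t$. These points cannot all be in one cluster unless the set is, by (B4) for two particles.

\begin{claim}
For each $v$ and $t$, the sum of $\mu(E)$ over the bad events $E$ that involve $p(v,t)$ is $O(\ell^{-3})$.
\end{claim}
The events (B3) contribute $O(n_t\eps_t^2)$. In an event (B4) the $h\le4$ points are independent and uniform under $\mu$. So its probability is $O(\sigma_t^{2h-2}+\rho_t^{2h-3}\eps_t)$. There are $O(n_t^{h-1})$ such events. By~\eqref{eq:r} they contribute $O(\ell^{-3}+\ell^{21-33})$.

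For the other events we need a mixing estimate. Let $s<s'$ and $\Delta=s'-s$, let $p$ be uniform in $\TT$, and fix $q,q'\in\TT$. The probability that $A^sp$ is within $2r_s$ of $q$ and $A^{s'}p$ is within $2r_{s'}$ of $q'$ is
\begin{equation}\label{eq:mix}
O\big(r_s^2r_{s'}^2+r_sr_{s'}\lambda^{-\Delta}\big).
\end{equation}
Indeed, a lift of $A^sp$ has to lie in a given square of side $4r_s$, and in a lattice translate of a given box of width $4r_{s'}\lambda^{-\Delta}$ and height $4r_{s'}\lambda^{\Delta}$. Each translate meets the square in area $O(r_sr_{s'}\lambda^{-\Delta})$. Those that meet it correspond to the lattice points of a box of area $O(r_sr_{s'}\lambda^{\Delta})$.

Give a contact at time $s$ the weight $\ell^{60}=r_s^2/\eps_s^2$ if it is planned, and $r_s^2$ otherwise. The contacts of a given particle at a given time have total weight $O(\ell^{60})$.

Consider an event $E$ of type (B1) or (B2). Let its contacts have weights $\omega_j$ and times $t_j$, and let $\Delta>w$ be the span of these times. Under $\mu$, the anchors of its particles have a density with respect to $\nu$. This density is bounded by a product of one factor $36\eps_s^{-2}$ for each planned pair among them, where $s$ is the planned time. Under $\nu$, we apply~\eqref{eq:mix} to a particle shared by the earliest and the latest contact, after fixing the other particles. Since $r_s$ varies slowly and $\lambda>2$, we obtain for each unplanned contact $i$ of $E$ that
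\begin{equation}\label{eq:E}
\mu(E)=O\Big(\big(r_{t_i}^2+2^{-\Delta}\big)\prod_{j\ne i}\omega_j\Big).
\end{equation}
By Lemma~\ref{lem:groups}(c), $E$ has at least one unplanned contact.

One contact of $E$ is a contact of $v$ at time $t$. Call it the first one. For (B1), we sum~\eqref{eq:E} over the other particle and the other time, and get $O(\ell^{60}(Tn^{-1/2}+2^{-w}))$.

For (B2), once the times and $i$ are fixed, the sum of $\prod_{j\ne i}\omega_j$ over the two other particles is $O(\ell^{120})$. So the terms $2^{-\Delta}$ contribute $O(\ell^{120}w2^{-w})$. When $i$ can be chosen different from the first contact, the terms $r_{t_i}^2$ contribute $O(\ell^{120}\,T\sum_sr_s^2)=O(\ell^{-77})$. In the remaining events, the two other contacts form a path of planned pairs starting at $v$, and this path determines their times. By Lemma~\ref{lem:groups}(d), the terms $r_t^2$ then contribute $O(\ell^{120}r_t^2n_t\ell^{-200})=O(\ell^{-79})$. This proves the claim.

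\medskip\noindent\textbf{Avoiding the bad events.}
We use the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ES}, in the following form. Suppose that conditioning an event on the failure of any set of its non-neighbours does not increase its probability. Suppose also that the probabilities of an event and its neighbours always sum to at most $1/4$. Then with positive probability no event occurs.

A bad event depends on at most $12$ groups. Split it into \emph{atomic events} by prescribing the cells of the markers of these groups. Two atomic events are neighbours if they share a group or a cell, where cells of different times are distinct.

By the claim, the atomic events involving a given group have total probability $O(\ell^{-2})$. The same holds for a given cell of time $t$. Indeed, $\mu$ and the bad events are invariant under a common shift of all particles. So prescribing the cell of one of the $m_t^2$ markers divides $\mu(E)$ by $m_t^2$. The second hypothesis of the local lemma follows.

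The first one is checked as in~\cite{ES}. An atomic event $E$ is the intersection of a prescription $C$ of cells with an event about the continuous choices made for its own groups. The latter is independent of all other choices. Let $N$ be the failure of a set of non-neighbours, and let $C'$ be any other prescription for the same markers. Permute the cells of each time so that $C$ becomes $C'$, moving only cells used by $C$ or $C'$. Every other marker keeps its cell or receives a cell of $C$, so no non-neighbour of $E$ is created. Hence $\Pr(N\mid C)\le\Pr(N\mid C')$. Averaging over $C'$ gives $\Pr(E\mid N)\le\Pr(E)$.\qed
\end{proof}

\section{Flag spheres and stable sets}\label{sec:main}

Fix points as in Lemma~\ref{lem:points}. Times are now real, and $[t]$ denotes an integer nearest to $t$. The special times cut $[0,T]$ into closed intervals, called \emph{phases}. For a phase $J$, let $Q_J$ be the set of lifts of the points $p_v$ with $v$ alive throughout $J$.

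Let $t\in J$. The leaders of time $[t]$ are alive throughout $J$. So by (P2), $A^{[t]}$ maps every $t$-square that is empty for $Q_J$ to a box of diameter at most $3\lambda/m_{[t]}<0.8\,r_{[t]}$. Thus the vertices of a face of $X_t(Q_J)$ are lifts of distinct particles, which meet pairwise at time $[t]$.

Lift the triples as in (P3). By (P5), two parents can be adjacent in $X_t(Q_J)$ only if $t$ is within $2w+1$ of their special time. Moreover, their child cannot then belong to $Q_J$, as it is interior to their box. So in a given phase such edges come from a single special time, and they are disjoint. We define
$$K_t=X_t(Q_J)^*\quad\text{for }t\in J,\qquad\text{and}\qquad K_I=\bigcup_{t\in I}K_t .$$
By (P2)--(P4), Lemma~\ref{lem:birth} applies at each time $b_k$, after mapping the plane by $A^{b_k}$. It applies at $b'_k$ in the same way after exchanging $x$ and $y$, which reverses time. In particular the two definitions of $K_t$ agree at special times. A child lies in the box of its parents, so the vertices of a face of $K_t$ also meet pairwise at time $[t]$. Finally, let $K=K_{[0,T]}/\ZZ^2$.

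\begin{lemma}\label{lem:K}
$K$ is a flag simplicial complex on the set of particles, and it contains $H$.
\end{lemma}
\begin{proof}
Take two edges that project to the same pair of particles, or three edges that project to a triangle. Each is taken from some $K_t$ or $X_t(Q_J)$. By (P5) their rounded times differ by at most $3w$. Let $s$ be one of these times. The suitably signed sum of the edge vectors is some $z\in\ZZ^2$, and $A^sz$ has norm $O(r_s\lambda^{3w})=o(1)$. Hence $z=0$. It follows that a face is determined up to translation by its particles, so $K$ is a simplicial complex. It also follows that every clique of $K$ lifts to a clique $F$ of $K_{[0,T]}$.

By (P5) again, $F$ is a clique of $K_I$ for an interval $I$ of length at most $6w+2$. If $I$ lies in a phase $J$, then $K_I=X_I(Q_J)^*$ is flag by Lemma~\ref{lem:flag}, and $F$ is a face. Otherwise a single special time $b$ cuts $I$ into two closed intervals, whose complexes lie in the complexes $Y^-$ and $Y^+$ of Lemma~\ref{lem:birth}. The edges of $F$ are light for $r=r_b$. By (iii) they all lie in $Y^-$ or all lie in $Y^+$, and by (ii) those that come from the other side of $b$ belong to $K_b$. So $F$ is a clique for one of the two intervals, and we are in the previous case.

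By (P3), the box of an edge of $H$ with time $t$ extends to an empty $t$-square. So this edge belongs to $K$.\qed
\end{proof}

\begin{lemma}\label{lem:sphere}
$K$ is a subcomplex of a flag $3$-sphere with $n+O(\ell\sqrt n)$ vertices.
\end{lemma}
\begin{proof}
In this proof all complexes are taken modulo $\ZZ^2$. Attach to $K$ a collar $K_0\times[0,1]$ along $K_0$, and a collar $K_T\times[0,1]$ along $K_T$.

\begin{claim}
The result is homeomorphic to $\TT\times[0,1]$, and the natural identifications of its two ends with $\TT$ agree on homology.
\end{claim}
Start with the first collar and let $t$ increase from $0$ to $T/2$. In each phase $J$ we first build $X_J(Q_J)$ without its subdivisions. By (P1) there is no flip at an integer time. By Lemma~\ref{lem:flip}, each flip adds a tetrahedron along two triangles of the current boundary.

The new diagonal was not already in the complex. It did not appear earlier in the phase, since its times form an interval. If it appeared in an earlier phase, then by (P5) both appearances would be close to the start $b$ of $J$. By Lemma~\ref{lem:birth}(ii) it would then belong to $K_b$, which was just excluded. So the tetrahedron is glued along a disc, and the manifold keeps its type. At the end of the phase we subdivide the edges between parents, which occur in no earlier phase. By Lemma~\ref{lem:birth}(i) the boundary is then the initial triangulation of the next phase. All these steps are $\ZZ^2$-equivariant in the plane, so they respect homology.

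We proceed in the same way from $T$ down to $T/2$. By (P5), a face with at least two vertices that belongs to both halves occurs only near $T/2$. Its times form an interval, so it belongs to $K_{T/2}$. The two halves thus meet exactly in $K_{T/2}$, which proves the claim.

Fix a straight triangulation $Z$ of $\TT$. After the first collar we stack a layer $Z\times[0,1]$. After the second one we stack the layers $A^{-j}Z\times[0,1]$ for $j=T,T-1,\dots,0$. Between two consecutive layers, the torus is decomposed by the overlay of their triangulations. The overlay of $A^{-j}Z$ and $A^{-j+1}Z$ has a constant number of cells. The triangulations $K_0$ and $A^TK_T$ have $O(\ell\sqrt n)$ triangles, all of diameter less than $1$, so their overlays with $Z$ have $O(\ell\sqrt n)$ cells.

We close the two ends with fixed triangulated solid tori with boundary $Z$, whose meridians form a basis of $\ZZ^2$. This gives a regular cell decomposition of the $3$-sphere, with $O(\ell\sqrt n+T)$ cells outside $K$. Each of these closed cells meets $K$ in a single face, possibly empty. So Lemma~\ref{lem:cone} applies.\qed
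\end{proof}

\begin{theorem}\label{thm:main}
For every $d\ge4$ there is $c_d>0$ such that, for all large $n$,
$$c_d\,n^{1/\lfloor d/2\rfloor}\le\alpha(d,n)\le\sqrt n\,(\ln n)^{223}.$$
In particular, $\alpha(4,n)$ and $\alpha(5,n)$ are $n^{1/2+o(1)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sphere} with $n-\lceil\sqrt n\ln^2n\rceil$ particles, and take $d-4$ suspensions. This gives a flag $(d-1)$-sphere with fewer than $n$ vertices. It contains $H$, so by Lemma~\ref{lem:groups}(b) its stability number is $O(\sqrt n\ln^{222}n)$. We reach $n$ vertices by subdividing $O(\sqrt n\ln^2n)$ edges. Each subdivision keeps the sphere flag and raises the stability number by at most one.

The lower bound is a clique count in the manner of Moon and Moser~\cite{MM}. Consider a flag $(d-1)$-sphere with $n$ vertices and stability number $a$, and let $k=\lfloor d/2\rfloor$. Let $N_j$ be the number of faces with $j$ vertices. The links of these faces have on average $y_j=(j+1)N_{j+1}/N_j$ vertices, and $y_0=n$. Links are induced subcomplexes, so by Tur\'an's theorem a link with $x$ vertices has at least $(x^2/a-x)/2$ edges. Summing over the faces and using convexity gives $y_{j+1}\ge y_j/a-1$.

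Suppose that $n\ge M(2a)^k$ with $M\ge d$. Then $y_j\ge M(2a)^{k-j}$, and so $N_{j+1}\ge(M/d)N_j$, for all $j\le k$. By the Dehn--Sommerville relations~\cite{Klee}, $N_{k+1}$ is a linear combination of $N_0,\dots,N_k$ with coefficients depending only on $d$. Hence $M$ is bounded in terms of $d$.\qed
\end{proof}

\begin{corollary}
The largest chromatic number of a flag $3$-sphere with $n$ vertices is $n^{1/2+o(1)}$.
\end{corollary}
\begin{proof}
It is at least $n/\alpha(4,n)$. The upper bound is standard. Neighbourhoods induce planar graphs. While some vertex has more than $\sqrt n$ uncoloured neighbours, colour them with four new colours. Then colour the rest greedily. This uses $O(\sqrt n)$ colours.\qed
\end{proof}

The exponent $1/2$ does not remain optimal in high dimensions.

\begin{theorem}\label{thm:high}
For every $\eta>0$ and all sufficiently large $d$, we have $\alpha(d,n)=O(n^\eta)$.
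\end{theorem}
\begin{proof}
Fix an integer $k\ge\max(4,4/\eta)$. For large $m$ there is a graph $G$ with $m$ vertices, no clique of size $k+1$, and stability number at most $m^{3/k}$. A random graph with edge probability $m^{-5/(2k)}$ is an example. Let $G[s]$ be obtained by replacing each vertex with a clique of size $s$, called a \emph{block}, and each edge with a complete bipartite graph.

\begin{claim}
For fixed $k$ and $s$, a simplex whose dimension depends only on $k$ and $s$ has a flag geometric triangulation that contains $G[s]$ and has $O(m^k)$ vertices.
\end{claim}
A Schlegel diagram of the cyclic $2k$-polytope on $V(G)$ triangulates a simplex $D$. It has $O(m^k)$ faces, and these include all cliques of $G$. Let $D'$ be a simplex of dimension $2ks$. For $v\in V(G)$ and $1\le i\le s$, choose points $z_{v,i}$ in general position inside $D'$. Give height $0$ to the points $(v,z_{v,i})$, and generic positive heights to the points $(v,z)$ where $z$ is a vertex of $D'$.

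For each face $F$ of the diagram, these heights induce a regular triangulation of $F\times D'$, in which the points of height $0$ form a face. These triangulations agree on common faces. So they triangulate $D\times D'$ with $O(m^k)$ faces, and the clique complex $L$ of $G[s]$ is a subcomplex. Enclose $D\times D'$ in a simplex and add its vertices one at a time, joining each to the faces visible from it. Each step at most doubles the number of faces. Lemma~\ref{lem:cone} now gives the claim.

Next, let $S$ be a face of a flag complex $X$, and let $Y$ be a flag geometric triangulation of $S$. It induces a subdivision of $X$. Its faces are the sets $F\cup F'$ such that $F$ avoids $S$, $F'\in Y$, and $F$ forms a face of $X$ with the smallest face of $S$ containing $F'$. That smallest face is the union of the smallest faces containing the vertices of $F'$. Hence the subdivision is flag.

A complex of level $0$ is a path, viewed as a triangulated segment. A complex of level $j$ is obtained from that of the claim, for the suitable $s$, by subdividing each block into a complex of level $j-1$. Subdivided blocks of adjacent vertices of $G$ remain completely joined. So for fixed $j$, a complex of level $j$ has $m^j$ paths and $O(m^{j+k-1})$ other vertices. If each path has $O(m^k)$ vertices, its stability number is $O(m^{3j/k+k})$, by induction on $j$.

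Take $j=k^2$ and $m=\lfloor n^{1/(j+k)}\rfloor$. Subdivide a facet of the boundary of a cross-polytope into a complex of level $j$, with paths of nearly equal lengths chosen so that there are $n$ vertices in all. This flag sphere has a dimension depending only on $k$, and stability number $O(m^{4k})=O(n^\eta)$. Suspensions give all higher dimensions.\qed
\end{proof}

\section{Conclusion}

For $d\ge6$ our bounds do not match. We expect the lower bound to give the right exponent.

\begin{conjecture}
For every fixed $d\ge4$, we have $\alpha(d,n)=n^{1/\lfloor d/2\rfloor+o(1)}$.
\end{conjecture}

Our construction on the torus avoids all triangles whose edges come from distant times. This relies on the degrees being below $\sqrt n$, while a smaller exponent requires larger degrees. A proof of the conjecture would have to fill such triangles instead.

We made no attempt to optimize the logarithmic factor in Theorem~\ref{thm:main}. Is $\alpha(4,n)$ of order $\sqrt{n\log n}$, as for triangle-free graphs? Finally, we do not know whether the spheres of Theorem~\ref{thm:main} are polytopal. Is the exponent still $1/2$ for flag $4$-polytopes?

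\end{document}
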